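# Exact entanglement transition in long-range Lindbladians and its stability under interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random gain and loss with a power-law profile of exponent $p$ can entangle distant parts of a fermionic chain. Numerical work found a steady state transition near $p=1$, with a correlation length exponent $\nu\approx6.3$. We determine this transition rigorously. For free fermions with any hopping strength and $p>1/2$, the mutual information of two separated intervals is asymptotic to a constant times $L^{2-2p}/\ln L$. The negativity is asymptotic to a constant times $L^{2-2p}/\ln^2L$. We obtain both constants, the second in closed form. It follows that $p_c=1$ exactly, that no finite $\nu$ describes the transition, and that a volume law holds only for $p<1/2$. We then prove that the growth exponent $\min(1,2-2p)$ of the mutual information, and of the relative entropy of entanglement, is the same for every finite-range, number-conserving Hamiltonian, at any interaction strength.

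***Introduction.—*** A bath usually erases the correlations of a quantum system, but a bath that couples to many sites at once can also create them. Cros Carrillo de Albornoz, Rose and Pal [1] examined this competition in a fermionic chain with random long-range gain and loss. Their numerics showed a steady state entanglement transition, and a scaling collapse gave $p_c=0.98\pm0.01$ and $\nu=6.3\pm0.7$. They related it to localization in power-law random banded matrices [2,3] and left open its stability under interactions.

Several analytical results bear on this problem. Squared two-point correlations bound the mutual information of Gaussian states from below [4]. In long-range Gibbs states, power-law clustering gives an area law for decay exponents above one in one dimension [5]. Closest to our work, Matsuda and Gong [6] proved two-sided bounds on the Gaussian negativity and suggested applying them to the model of Ref. [1]. Their upper bound needs mode occupations bounded away from zero, which fails here. Correlation bounds for interacting steady states [7–9] assume rapid relaxation and sufficiently fast decay of the couplings. The recent mutual information bound of Ref. [9], for example, requires an exponent above two.

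In this article we derive the scaling of the quadratic model for every $p\ge0$, with exact amplitudes on both sides of the transition and at the critical point. We then prove that the transition survives interactions of arbitrary strength, without assuming anything about relaxation. All proofs are in the supplementary materials (SM).

***Model.—*** Following Ref. [1], we take spinless fermions on an open chain of $L$ sites and set

$$X_{jk}=\frac{x_{jk}}{(1+|j-k|)^p},\qquad W=X^\dagger X,\qquad \Gamma=\frac W\Lambda,\qquad \Lambda=2\|W\|. \tag{1}$$

The $x_{jk}$ are independent standard complex Gaussians. Each eigenvector $\phi^m$ of $\Gamma$, with eigenvalue $\gamma_m\le1/2$, defines a mode $d_m=\sum_j\phi^m_jc_j$. The jump operators are $\sqrt{\gamma_m}\,d_m^\dagger$ and $\sqrt{1-\gamma_m}\,d_m$. Until we add interactions, the Hamiltonian is nearest neighbor hopping, $h_{j,j\pm1}=\lambda$, with any fixed real $\lambda$.

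The subsystems $A$ and $B$ are intervals whose lengths and separation are fixed positive fractions of $L$. The geometry enters through

$$\Sigma=\sum_{j\in A,\,k\in B}(1+|j-k|)^{-2p}\simeq\mathcal G_pL^{2-2p}. \tag{2}$$

For the outer thirds used in Ref. [1],

$$\mathcal G_p=\frac{1-2(2/3)^{2-2p}+(1/3)^{2-2p}}{(1-2p)(2-2p)},\qquad \mathcal G_1=\ln\frac43 .$$

A bar denotes the disorder average, and $\asymp$ denotes equality up to bounded factors. For a random $Q$, we write $Q\simeq q_L$ when $\overline{|Q/q_L-1|}\to0$. Such a statement covers both the average and a typical sample.

***Steady state solution.—*** The steady state is Gaussian. With $U_\tau=e^{ih\tau}$, its correlation matrix $\Omega_{jk}=\langle c_j^\dagger c_k\rangle$ is

$$\Omega=\frac M\Lambda,\qquad M=\Phi(W)\equiv\int_0^\infty e^{-\tau}U_\tau WU_\tau^\dagger\,d\tau. \tag{3}$$

For $p>1/2$, rare large entries of $X$ fix the normalization, and $\Lambda/(2\ln L)\to1$ in probability (SM1). The steady state is then dilute, with density of order $1/\ln L$.

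***Mutual information.—*** Our first result concerns $\mathcal I=S_A+S_B-S_{A\cup B}$. For every $p>1/2$ and every $\lambda$,

$$\mathcal I\simeq\kappa_p(\lambda)\,\mathcal G_p\,\frac{L^{2-2p}}{\ln L},\qquad 0<\kappa_p(\lambda)<\infty. \tag{4}$$

The amplitude does not depend on the geometry. Let $\langle\cdot\rangle_\ell$ be the disorder averaged trace per site in a chain of $\ell$ sites, and let $G=(M+u)^{-1}$. Then $\kappa_p=\int_0^\infty\varphi(u)\,du$, where $\varphi=\lim_\ell\varphi_\ell$ and

$$\varphi_\ell(u)=\int_0^\infty\!\!\int_0^\infty e^{-\tau-\tau'}\langle U_\tau WU_{\tau'}^\dagger G\rangle_\ell\,\langle U_{\tau'-\tau}G\rangle_\ell\,d\tau\,d\tau'. \tag{5}$$

Without hopping, $\varphi=m(1-um)$, where $m(u)=\lim_\ell\langle G\rangle_\ell$. The main difficulty in proving Eq. (4) is that the entropy is singular at zero occupation, where the spectrum of $M$ need not have a gap (SM3).

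***Entanglement negativity.—*** For the fermionic negativity $\mathcal E=\ln\|\rho_{A\cup B}^{T_A}\|_1$ [10], the amplitude is explicit. For every $p>1/2$ and every $\lambda$,

$$\mathcal E\simeq[2\zeta(2p)-1]\,g(\lambda)\,\mathcal G_p\,\frac{L^{2-2p}}{\ln^2L},\qquad g(\lambda)=\frac2\pi\int_0^{\pi/2}\frac{d\theta}{\sqrt{1+16\lambda^2\sin^2\theta}}. \tag{6}$$

Hopping therefore reduces the negativity by a factor that is independent of $p$ and of the geometry. For longer-ranged baths we prove

$$\overline{\mathcal I}\asymp\overline{\mathcal E}\asymp\begin{cases}L,&0\le p<1/2,\\ L/\ln L,&p=1/2.\end{cases} \tag{7}$$

***Critical behavior.—*** Both measures diverge for $p<1$ and vanish for $p\ge1$, so $p_c=1$. At the critical point they decay logarithmically, rather than approaching a constant. A second threshold, at $p=1/2$, marks the end of the volume law.

The orders of magnitude in Eqs. (4) and (6) hold uniformly for $p$ in compact subsets of $(1/2,\infty)$. Near the transition this gives

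$$\overline{\mathcal I}(p,L)\,/\,\overline{\mathcal I}(1,L)\asymp e^{-2(p-1)\ln L}, \tag{8}$$

and likewise for $\overline{\mathcal E}$. The critical window thus has width $1/\ln L$. Any limiting scaling function of $(p-1)L^{1/\nu}$ with finite $\nu$ would lie between two positive constants, so it could not connect the two phases.

This also suggests a reading of the fitted exponent. Matching $L^{1/\nu}$ to $\ln L$ over a narrow range of sizes returns $\nu\approx\ln L$, which runs from $4.6$ to $6.9$ for the sizes used in Ref. [1].

***Effect of interactions.—*** Now let $H=\sum_jH_j$, where each $H_j$ acts on the sites $j,\dots,j+r$, conserves particle number, and has norm at most $J$. The constants $r$ and $J$ are arbitrary, and translation invariance is not required. All states are even, meaning that they commute with fermion parity.

Let $E_R$ be the relative entropy of entanglement, the minimum of $D(\rho_{A\cup B}\|\sigma)$ over mixtures $\sigma$ of products of even states. For every $p>1/2$, every choice of steady state, and large $L$,

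$$c\,\frac{L^{2-2p}}{\ln^2L}\le\overline{E_R}\le\overline{\mathcal I}\le C\,L^{2-2p}\ln^2L. \tag{9}$$

The constants depend only on $p$, $r$, $J$ and the geometry. For $p\le1/2$, the lower bounds in Eq. (7) hold for $\overline{E_R}$. Since $\mathcal I\le2L$, for all $p\ge0$ we obtain

$$\Delta(p)\equiv\lim_{L\to\infty}\frac{\ln\overline{\mathcal I}}{\ln L}=\lim_{L\to\infty}\frac{\ln\overline{E_R}}{\ln L}=\min(1,\,2-2p). \tag{10}$$

The lower bounds follow from stationarity alone and also hold for $\overline{\mathcal E}$ (SM4).

The upper bound has two ingredients. First, the chain relaxes in a time $O(\ln L\,(\ln\ln L)^3)$ (SM5). Proofs of rapid mixing for fermions such as Ref. [11] use weak coupling, whereas ours uses the low density. Second, the long-range bath can be simulated as a cascaded system [12], in which the two sides exchange modes that are almost always empty (SM6).

***Conclusions.—*** We have located the entanglement transition of Ref. [1] exactly, derived its amplitudes, and shown that its critical window is logarithmic. The growth exponent is set by the bath, and no finite-range, number-conserving Hamiltonian changes it.

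Our proofs neither use nor establish localization of the eigenvectors of $\Gamma$. We have not computed the amplitudes for $p\le1/2$. With interactions, the exact logarithmic factor and a matching upper bound on the negativity remain open.

# Supplementary materials

## 1. Mathematical details

We write $\mathbb E$ for the disorder average and $\|\cdot\|_q$ for Schatten norms. The block of $Z$ with rows in $S$ and columns in $S'$ is $Z_{SS'}$, padded with zeros when needed, and $Z_S=Z_{SS}$. Constants $c,C$ are independent of $L$, which is taken large. Set

$$s_{jk}=(1+|j-k|)^{-2p},\qquad v_L=\sum_{|d|<L}(1+|d|)^{-2p},\qquad \eta=L^{1/2-p},\qquad V=M_{AB}.$$

Then $\Sigma\asymp L\eta^2$. The projectors $P_-$ and $P_+$ select the sites to the left and right of the midpoint of the gap, with $A$ on the left.

### 1.1. Norm estimates

The norms $N_q(Z)=(L^{-1}\mathbb E\|Z\|_q^q)^{1/q}$ obey Hölder's inequality. Let an $L\times L$ matrix $Z$ have independent centered Gaussian entries of variance at most $\sigma^2$, with variances summing to at most $v$ in each row and column. The noncommutative Khintchine inequality [13] and the bound of Ref. [14] state that, for $q\ge2$,

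$$N_q(Z)\le C_q\sqrt v,\qquad \mathbb E\|Z\|\le C\big(\sqrt v+\sigma\sqrt{\ln L}\big). \tag{S1}$$

For sets at distance $d$, the exponential series gives $\|(U_\tau)_{SS'}\|\le\min(1,e^{2e|\lambda|\tau-d})$. Hence

$$\int_0^\infty e^{-\tau}\|(U_\tau)_{SS'}\|\,d\tau\le Ce^{-cd}. \tag{S2}$$

Let $\hat A,\hat B$ be $A,B$ enlarged by $\lceil\sqrt L\rceil$ sites on each side. By (S2), $V$ equals $[\Phi(W_{\hat A\hat B})]_{AB}$ up to an error of norm $Ce^{-c\sqrt L}\|W\|$.

Now write $W=X^\dagger P_-X+X^\dagger P_+X$. In the $\hat A\hat B$ block of each term, one factor contains only entries at distance at least $cL$ from the diagonal. Hölder's inequality and (S1) give

$$N_4(W_{\hat A\hat B})+N_4(V)\le C\eta\sqrt{v_L}. \tag{S3}$$

### 1.2. Maximum eigenvalue

Since $\|W\|\ge\max_j|x_{jj}|^2$, for $0<\delta<1$ we have

$$\Pr[\Lambda<2(1-\delta)\ln L]\le(1-L^{\delta-1})^L\le e^{-L^\delta}. \tag{S4}$$

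Our correlation measures are all $O(L)$, so we may always discard the event $\Lambda<\ln L$.

For $p>1/2$, fix $\ell$ and let $\bar X_{jk}=(1-|j-k|/\ell)_+X_{jk}$. This matrix is the average of the $\ell$ shifted block diagonal truncations of $X$ with block length $\ell$. Therefore $\|\bar X\|^2\le\max_I\sum_{j,k\in I}|x_{jk}|^2$, where $I$ runs over intervals of length $\ell$. Each sum exceeds $y$ with probability at most $C_{\ell,\delta}e^{-(1-\delta)y}$. A union bound gives $\|\bar X\|^2\le(1+o(1))\ln L$ in probability.

By (S1), $\mathbb E\|X-\bar X\|\le C(1+\sqrt{\ell^{-1}\ln L})$. Taking $L\to\infty$ and then $\ell\to\infty$ proves that $\Lambda/(2\ln L)\to1$ in probability.

For any $p$, (S1) shows that $\Pr[\Lambda>C'(v_L+\ln L)]$ is arbitrarily small for large $C'$. Suppose that $Q\ge0$ and $\mathbb EQ^2\le C(\mathbb EQ)^2$. By Cauchy–Schwarz, this event then carries at most half of $\mathbb EQ$, so

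$$\mathbb E[Q/\Lambda^k]\ge c\,\mathbb EQ/(v_L+\ln L)^k,\qquad k=1,2. \tag{S5}$$

### 1.3. Determinant

For a chain of $n$ sites,

$$\mathbb E\ln|\det X|^2\ge n\ln(cv_n). \tag{S6}$$

We use Barvinok's argument [15]. By concavity, a nonnegative Hermitian form $Q$ in complex Gaussians obeys $\mathbb E\ln Q\ge\ln\mathbb EQ-\gamma_E$, where $\gamma_E$ is Euler's constant. Applying this one row at a time bounds the left side of (S6) below by $\ln\operatorname{per}(s)-n\gamma_E$.

Next, give each step $|d|<n$ the weight $(1+|d|)^{-2p}$ and reflect it at $1/2$ and $n+1/2$. This defines a symmetric matrix with row sums $v_n$ and entries at most $3s_{jk}$. A doubly stochastic matrix has permanent at least $n!/n^n$ [16]. Hence $\operatorname{per}(s)\ge(v_n/3e)^n$, which proves (S6).

## 2. Entanglement and two-point correlations

The partial transpose $T_A$ multiplies a Majorana monomial with $k$ factors in $A$ by $i^k$. It maps a product of even states to another such product [10].

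### 2.1. Lower bound for general states

Let $\alpha_j$ be Hermitian Majorana monomials on $A$, of a common odd degree, with $\alpha_j^2=1$ and no shared factors. Let $\beta_k$ be such a family on $B$. Every even state satisfies

$$\min(\mathcal E,E_R)\ge\frac14\sum_{jk}|\langle\alpha_j\beta_k\rangle|^2. \tag{S7}$$

Taking single Majoranas gives $\min(\mathcal E,E_R)\ge2\|\Omega_{AB}\|_2^2$. Gaussian bounds of this type appear in Refs. [4,6], and our argument is modeled on the Rains bound [17].

Rotate the two families orthogonally so that the real matrix $\langle i\alpha_j\beta_k\rangle$ is diagonal, with entries $2\theta_k$. Put $Q=\sum_k\theta_k\,i\alpha_k\beta_k$, a sum of commuting terms. A product of distinct rotated $\alpha_k$ remains homogeneous in the Majoranas, so

$$T_A^{-1}(e^Q)=\prod_k(\cosh\theta_k\pm\alpha_k\beta_k\sinh\theta_k).$$

Each factor is a unitary multiplied by $\sqrt{\cosh2\theta_k}\le e^{\theta_k^2}$. For any even state $\sigma$, it follows that

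$$\operatorname{Tr}\sigma e^Q=\operatorname{Tr}[\sigma^{T_A}T_A^{-1}(e^Q)]\le\|\sigma^{T_A}\|_1\,e^{\sum_k\theta_k^2}.$$

Note that $\langle Q\rangle=2\sum_k\theta_k^2$. Taking $\sigma=\rho$ and using Jensen's inequality bounds $\mathcal E$. For separable $\sigma$ the trace norm is one, and $D(\rho\|\sigma)\ge\langle Q\rangle-\ln\operatorname{Tr}\sigma e^Q$ bounds $E_R$.

### 2.2. Upper bound on the Gaussian negativity

For a number-conserving Gaussian state with $\Omega<1$,

$$\mathcal E\le2\|Z\|_2^2,\qquad Z=(1-\Omega_A)^{-1/2}\Omega_{AB}(1-\Omega_B)^{-1/2}. \tag{S8}$$

As in Ref. [6] we use monotonicity under local channels, but we start from an operator that is not positive. Let $\rho_0$ be the unit-trace Gaussian operator whose correlation matrix $\Omega_0$ has zero diagonal blocks and $AB$ block $Z$.

Mixing with filled ancillas implements $1-\Omega_0\mapsto K(1-\Omega_0)K$, where $K=(1-\Omega_A)^{1/2}\oplus(1-\Omega_B)^{1/2}$. This channel preserves Wick's rule and sends $\rho_0$ to $\rho$. Local mode rotations and partial traces commute with $T_A$, and a filled ancilla remains a state under $T_A$. Hence $\|\rho^{T_A}\|_1\le\|\rho_0^{T_A}\|_1$.

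In the singular bases of $Z$, the operator $\rho_0$ factorizes into pairs of modes. For a singular value $z$, the partial transpose of the pair is

$$z^2\oplus z^2\oplus\begin{pmatrix}1-z^2&iz\\iz&-z^2\end{pmatrix}.$$

Its trace norm is $2z^2+\sqrt{1+4z^4}\le e^{2z^2}$. Multiplying over pairs proves (S8).

### 2.3. Mutual information without a spectral gap

For any $M\ge0$ on $A\cup B$, define

$$F(M)=\operatorname{Tr}M\ln M-\operatorname{Tr}M_A\ln M_A-\operatorname{Tr}M_B\ln M_B.$$

This function is homogeneous of degree one, and $\mathcal I=F(\Omega)+F(1-\Omega)$ for a Gaussian state. Put $G_S=(M_S+u)^{-1}$ and $R_u=G_A^{1/2}M_{AB}G_B^{1/2}$, so that $\|R_u\|\le1$. We claim that

$$0\le F(M)-\int_0^\infty\|R_u\|_2^2\,du\le23\int_0^\infty\|R_u\|_4^4\,du. \tag{S9}$$

Integrating the Schur determinant formula gives $F=-\int_0^\infty\ln\det(1-R_u^\dagger R_u)\,du$. This proves the first inequality.

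For the second, split $M=D+O$ into its block diagonal and off-diagonal parts. Each singular value $z(u)$ of $R_u$ is a min-max of $\langle O\rangle/(\langle D\rangle+u)$ over unit vectors, and is nonincreasing in $u$. Let $u_*=\inf\{u>0:z(u)\le1/2\}$. For $u>u_*$ we have $-\ln(1-z^2)-z^2\le z^4$.

Since $D\ge O$, any vector with $\langle D\rangle+u_*\ge2\langle O\rangle$ satisfies $\langle D\rangle+u\ge(1+u/u_*)\langle O\rangle$ for $u\le u_*$. Thus $z(u)\le(1+u/u_*)^{-1}$ in that range, and

$$-\int_0^{u_*}\ln(1-z^2)\,du\le\int_0^{u_*}\ln(1+u_*/u)\,du=2u_*\ln2\le23\int_0^{u_*}z^4\,du.$$

Summing over singular values proves (S9). In particular, $\Omega\le1/2$ gives $F(1-\Omega)\le48\|\Omega_{AB}\|_2^2$.

## 3. Asymptotics of the quadratic model

We assume $p>1/2$ until Sec. 3.5.

### 3.1. Block approximation

Divide the chain into intervals of length $\ell$, allowing at most five shorter ones so that $A$ and $B$ are unions of blocks. A prime means that the entries of $X$ and $h$ joining different blocks have been deleted.

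A row or column at distance $d$ from the ends of its block loses variance at most $C(1+d)^{1-2p}$. For a complex Gaussian matrix, $\mathbb E\|Z\|_4^4$ is the sum of the squared row and column variance sums. Also, $h-h'$ has bounded norm and rank $O(L/\ell)$. Put $b=\frac14\min(2p-1,\frac12)$ and $\epsilon=(1/\ell+\ell/L)^b$. Duhamel's formula and Hölder's inequality then give

$$N_4(X-X')\le C\epsilon,\qquad N_4(U_\tau-U_\tau')\le C\tau\epsilon,\qquad N_2(M-M')\le C\epsilon. \tag{S10}$$

The full blocks of $M'$ are independent copies of the $\ell$-site model. For $m_\ell(u)=\langle G\rangle_\ell$ and $u\le1$, the resolvent identity gives $|m_L-m_\ell|\le C\epsilon/u^2$. Hence $m=\lim_\ell m_\ell$ exists, and

$$|m_\ell(u)-m(u)|\le C\ell^{-b}u^{-2},\qquad \int_0^1m(u)\,du\le C. \tag{S11}$$

For the second bound, write $\int_0^1m_\ell=\langle\ln(1+M)-\ln M\rangle_\ell$. Concavity gives $\ln\det\Phi(W)\ge\ln\det W$. The bound now follows from (S6) and Fatou's lemma.

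### 3.2. Fixed resolvent parameter

In $W_{ij}=\sum_kX_{ki}^*X_{kj}$, with $i\in A$ and $j\in B$, keep only those $k$ in the block of $i$ or of $j$. This defines

$$K=(X_A')^\dagger X_{AB}+(X_{BA})^\dagger X_B',\qquad N_4(K)\le C\eta.$$

The omitted terms are uncorrelated, with variances $s_{ki}s_{kj}\le CL^{-2p}(s_{ki}+s_{kj})$. Summing them, and including the $O(L^{3/2})$ extra entries of $\hat A\times\hat B$, gives $N_2(W_{\hat A\hat B}-K)\le C\eta\epsilon$.

By (S10), $\tilde V=\Phi'(K)$ then satisfies $N_2(V-\tilde V)\le C\eta\epsilon$. Hölder's inequality, (S3) and the resolvent identity give

$$\mathbb E\Big|\|R_u\|_2^2-\operatorname{Tr}G_A'\tilde VG_B'\tilde V^\dagger\Big|\le C_u\epsilon\,\Sigma. \tag{S12}$$

The trace is a sum, over blocks $I\subset A$ and $I'\subset B$, of

$$\xi_{II'}=\Big\|G_I'^{1/2}\int_0^\infty e^{-\tau}U_\tau'\big(X_I^\dagger X_{II'}+X_{I'I}^\dagger X_{I'}\big)U_\tau'^\dagger\,d\tau\;G_{I'}'^{1/2}\Big\|_2^2.$$

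Fix $\ell$ and $u$. Two terms are independent unless they share a block, and $\mathbb E\xi_{II'}^2=O(L^{-4p})$. The sum therefore has variance $O(L^{3-4p})=o(\Sigma^2)$. The short blocks contribute $o(\Sigma)$.

On $I\times I'$ the variances $s_{ij}$ are constant up to a factor $1+O(\ell/L)$. For a matrix $Z$ of independent entries with variance $s$, we have $\mathbb E\operatorname{Tr}(PZQZ^\dagger)=s\operatorname{Tr}P\operatorname{Tr}Q$. Apply this to $X_{II'}$ and $X_{I'I}$, which contribute equally and have no cross term. The result is

$$\mathbb E\xi_{II'}=(2\varphi_\ell(u)+o(1))\sum_{i\in I,\,j\in I'}s_{ij}.$$

Combining this with (S12) gives $\limsup_L\mathbb E\big|\|R_u\|_2^2/\Sigma-2\varphi_\ell\big|\le C_u\ell^{-b}$. Since $R_u$ does not depend on $\ell$, the sequence $\varphi_\ell(u)$ is Cauchy, and

$$\|R_u\|_2^2/\Sigma\to2\varphi(u)\quad\text{in mean}. \tag{S13}$$

The same argument applies with every resolvent replaced by the identity. In that case $\langle U_\tau\rangle_\ell\to J_0(2\lambda\tau)$ and $\langle U_\tau W\rangle_\ell\to v_\infty J_0(2\lambda\tau)$, where $v_\infty=2\zeta(2p)-1$. Therefore

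$$\|V\|_2^2\simeq2v_\infty\Sigma\int_0^\infty e^{-\tau}J_0(2\lambda\tau)^2\,d\tau=2v_\infty g(\lambda)\Sigma. \tag{S14}$$

The last step uses $J_0(z)^2=\frac2\pi\int_0^{\pi/2}J_0(2z\sin\theta)\,d\theta$.

Cauchy–Schwarz gives $(\mathbb E\|V\|_2^2)^2\le\mathbb E\|R_u\|_2^2\;\mathbb E\operatorname{Tr}[(M_A+u)V(M_B+u)V^\dagger]$. For $u\le2$ the last factor is $O(\Sigma)$ by (S3), so

$$\mathbb E\|R_u\|_2^2\ge c\Sigma\qquad(u\le2). \tag{S15}$$

In particular, $\kappa_p>0$.

### 3.3. Small eigenvalues

Write $M=M^-+M^+$, where $M^\pm=\Phi(X^\dagger P_\pm X)$ are positive and independent. Positivity gives

$$M^-_{BA}G_AM^-_{AB}\le M_B^-,\qquad G_B\le(M_B^++u)^{-1}.$$

Hence $\|G_A^{1/2}M_{AB}^-G_B^{1/2}\|_2^2\le\operatorname{Tr}M_B^-(M_B^++u)^{-1}$. By (S2), $\|\mathbb EM_B^-\|\le C\eta^2$. Independence, together with the mirror estimate for $M^+_{AB}$, yields for every $p$

$$\mathbb E\|R_u\|_2^2\le C\Sigma\,\tilde m(u),\qquad \tilde m(u)=\frac1L\mathbb E\big[\operatorname{Tr}(M_A^-+u)^{-1}+\operatorname{Tr}(M_B^++u)^{-1}\big]. \tag{S16}$$

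The block approximations of $M_A^-$ and $M_B^+$ are $M_A'$ and $M_B'$, with the errors in (S10). Choosing $\ell=\lfloor\sqrt L\rfloor$ gives $\tilde m\le m+CL^{-b/2}u^{-2}$ for $u\le1$.

We now combine this polynomial rate with the integrability of $m$, in the spirit of Ref. [18]. Fix $\delta\le1$, put $u_0=L^{-b/4}$, and consider three ranges.

- On $(u_0,\delta)$, the integral of $\tilde m$ is at most $\int_0^\delta m+CL^{-b/4}$.
- On $(L^{-2p},u_0)$, we use that $u\tilde m(u)$ and $um(u)$ are nondecreasing. The integral of $\tilde m$ is at most $2p\,u_0\tilde m(u_0)\ln L\le C\int_{u_0}^{\sqrt{u_0}}m+CL^{-b/4}\ln L$.
- On $(0,L^{-2p})$, the bound $\|R_u\|_2^2\le L$ contributes $o(\Sigma)$.

Together these give

$$\mathbb E\int_0^\delta\|R_u\|_2^2\,du\le C\Sigma\Big(\int_0^\delta m\,du+o(1)\Big). \tag{S17}$$

### 3.4. Proof of Eqs. (4), (6) and (8)

On $[\delta,\infty)$ we have $\mathbb E\|R_u\|_2^2\le C\Sigma/u^2$, so (S13) can be integrated there. Moreover, (S3) gives

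$$\mathbb E\int_\delta^\infty\|R_u\|_4^4\,du\le C\delta^{-3}L\eta^4=o(\Sigma).$$

Below $\delta$, both integrals in (S9) are controlled by (S17). Letting $L\to\infty$ and then $\delta\to0$ gives $F(M)\simeq2\kappa_p\Sigma$, with $\kappa_p$ finite. Since $\mathcal I=F(M)/\Lambda+O(\|V\|_2^2/\Lambda^2)$, Sec. 1.2 now proves Eq. (4).

For the negativity, (S7), (S8) and $\Omega\le1/2$ give

$$0\le\mathcal E-\frac{2\|V\|_2^2}{\Lambda^2}\le\frac{C\|M\|_2\|V\|_4^2}{\Lambda^3}.$$

The numerator on the right has mean $O(\Sigma)$. Equation (6) then follows from (S14).

The bounds (S10)–(S12) and (S14)–(S17) are uniform for $p$ in compact subsets of $(1/2,\infty)$. Taking $\delta=1$ in (S17) gives uniform upper bounds on $\overline{\mathcal I}$ and $\overline{\mathcal E}$. Uniform lower bounds follow from (S5), applied to $Q=\|V\|_2^2$ and to $Q=\int_1^2\|R_u\|_2^2\,du$. Both have mean at least $c\Sigma$ and second moment at most $L\,\mathbb E\|V\|_4^4\le C\Sigma^2$. This proves Eq. (8).

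### 3.5. Proof of Eq. (7)

The lower bounds are proved in SM4. For $p<1/2$, the upper bounds are the trivial $O(L)$ bounds.

At $p=1/2$ we have $v_L\asymp\ln L$ and $\mathbb E\|V\|_2^2\le CLv_L$. Then (S8) gives $\overline{\mathcal E}\le CL/\ln L$. For the mutual information it suffices, by (S9), to show that $\mathbb E\int_0^\infty\|R_u\|_2^2\,du\le CL$.

The range $u>v_L$ contributes at most $\mathbb E\|V\|_2^2/v_L$. For the rest, by (S16) and symmetry, we need

$$\mathbb E\ln\det(M_B^++v_L)-\mathbb E\ln\det M_B^+\le CL.$$

The first term is at most $|B|\ln(2v_L)$, by Jensen's inequality. For the second, choose $\tau_0>0$ so that $\|U_\tau-1\|\le1/2$ on $[0,\tau_0]$. Then

$$M_B^+\ge\int_0^{\tau_0}e^{-\tau}Z_\tau^\dagger Z_\tau\,d\tau,\qquad Z_\tau=X_B(U_\tau^\dagger)_B+X_{BB^c}(U_\tau^\dagger)_{B^cB}.$$

Average over a global phase of $X_{BB^c}$. Subharmonicity gives $\mathbb E\ln|\det Z_\tau|^2\ge\mathbb E\ln|\det X_B|^2-|B|\ln4$. Concavity and (S6) then give $\mathbb E\ln\det M_B^+\ge|B|\ln(cv_L)$, as required.

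## 4. Lower bound with interactions

On an even observable $O$, the dissipator acts as

$$\mathcal D_\Gamma^*O=\mathcal D_0^*O+\sum_{jk}\Gamma_{jk}\{c_k^\dagger,[c_j,O]\}, \tag{S18}$$

where $\mathcal D_0$ is on-site loss at unit rate. In particular, $\mathcal D_\Gamma^*(c_j^\dagger c_k)=\Gamma_{jk}-c_j^\dagger c_k$. Every steady state therefore satisfies

$$\Gamma_{jk}=\langle O_j^\dagger c_k\rangle+\langle c_j^\dagger O_k\rangle,\qquad O_j=\tfrac12c_j-i[H,c_j].$$

Let $A^\circ,B^\circ$ be $A,B$ with $r$ sites removed from each end. Each $O_j$ is a combination, with bounded coefficients, of odd monomials on $[j-r,j+r]$. Sort these monomials by their shape and by $j$ modulo $2r+1$. This gives a bounded number of families, and (S7) applies to each. Hence

$$\|\Gamma_{A^\circ B^\circ}\|_2^2\le C\min(\mathcal E,E_R).$$

The variable $Q=\|W_{A^\circ B^\circ}\|_2^2$ has mean $\sum_{i\in A^\circ,j\in B^\circ,k}s_{ki}s_{kj}\ge cL\eta^2v_L$. By (S3), its second moment is at most $C(L\eta^2v_L)^2$. Equation (S5) gives

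$$\mathbb E\min(\mathcal E,E_R)\ge c\,\frac{L^{2-2p}\,v_L}{(v_L+\ln L)^2}.$$

This proves the lower bounds in Eqs. (7) and (9).

## 5. Relaxation at arbitrary interaction strength

Let $p>1/2$ and fix $k_0=2p+1$. We prove that, with probability at least $1-L^{-k_0}$, any two even states come within trace distance $L^{-k_0}$ by the time

$$t_*=C\ln L\,(\ln\ln L)^3. \tag{S19}$$

### 5.1. Light cone

Let $\omega_a$ be the Majorana operators. For even Hermitian $O$, put $f(O)=\max_a\|[\omega_a,O]\|$, a variant of the oscillator norms of Ref. [11].

Let $\mathcal D_-^*$ be the dissipator with every jump $Q$ multiplied by the total parity. Direct expansion gives

$$[\omega_a,\mathcal D_\Gamma^*O]=\mathcal D_-^*[\omega_a,O]-\frac12\sum_Q\big[\{\omega_a,Q^\dagger\}Q+\{\omega_a,Q\}Q^\dagger,\,O\big].$$

The gain and loss rates add to one, so the last term equals $-\frac12[\omega_a,O]$ (compare the intertwining relations of Ref. [19]). Thus $F_a=[\omega_a,O(t)]$ obeys

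$$\dot F_a=i[H,F_a]+(\mathcal D_-^*-\tfrac12)F_a+i[[\omega_a,H],O(t)].$$

The first two terms generate a contraction. By the Leibniz rule, the last has norm at most $C\max_b\|F_b\|$, with $b$ within distance $r$ of $a$.

Suppose that $O$ commutes with all Majoranas within distance $d$ of $a$. Iterating Duhamel's formula gives the Lieb–Robinson bound

$$\|[\omega_a,O(t)]\|\le f(O)\sum_{k\ge d/r}\frac{(Ct)^k}{k!}\le f(O)\,e^{C't-d/r}. \tag{S20}$$

This holds for every $0\le\Gamma\le1$, however long its range.

### 5.2. Barriers without gain

Choose an integer $q\ge2/(2p-1)$. Let $w=n^q$, where $n$ is the largest integer with $nw^{1+2p}\le\ln L$. For each site $j$, let $\mathcal W=\{k:|k-j|\le(n+2)w\}$. Put $Y=X/\sqrt\Lambda$.

For weights $0\le a_i\le a$, Chernoff's bound gives $\Pr[\sum_ia_i|x_i|^2>2\sum_ia_i+2ay]\le e^{-y}$. Take $y=(k_0+2)\ln L$ and use (S4). With probability at least $1-L^{-k_0}$, we have $\Lambda\ge\ln L$ and, for every $j$,

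$$\operatorname{Tr}\Gamma_{\mathcal W}\le g_0,\qquad \sum_{\substack{|i-k|\ge w/2\\ i\text{ or }k\in\mathcal W}}|Y_{ik}|^2\le Cw^{-2p}. \tag{S21}$$

Here $g_0$ is a constant. We work on this event from now on.

Among the $n$ shells $\{k:iw<|k-j|\le(i+1)w\}$, with $1\le i\le n$, there is one, $S$, with $\operatorname{Tr}\Gamma_S\le g_0/n$. Let $S_{\rm in}$ and $S_{\rm out}$ be its interior and exterior, and set $\tilde\Gamma=\Gamma_{S_{\rm in}}\oplus0_S\oplus\Gamma_{S_{\rm out}}$. We claim that

$$\|\Gamma-\tilde\Gamma\|_1\le Cn^{-1/2}. \tag{S22}$$

First, $\|\Gamma_{S\mathcal W}\|_1\le(\operatorname{Tr}\Gamma_S\operatorname{Tr}\Gamma_{\mathcal W})^{1/2}\le g_0n^{-1/2}$. The remaining blocks, $(S_{\rm in},S_{\rm out})$ and $(S,\mathcal W^c)$, join sets more than $w$ apart.

For either block, split the rows of $Y$ according to whether they lie within $w/2$ of the first set. In each part of $Y^\dagger Y$, one factor is controlled by (S21), so the block has Hilbert–Schmidt norm $O(w^{-p})$. Its rank is $O(nw)$. Its trace norm is therefore at most $C(nw^{1-2p})^{1/2}\le Cn^{-1/2}$, which proves (S22).

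Let $I\ni j$ be the interval that ends in the middle of each arm of $S$, or at the end of the chain if that comes first. Note that $\ln|I|=O(\ln n)$.

### 5.3. Relaxation of an isolated interval

Consider the dynamics $\mathcal L_I$ on $I$ alone, with gain $\tilde\Gamma_I$ and the Hamiltonian terms inside $I$. Let $N$ be its particle number. Then

$$\mathcal L_I^*z^N=z^N\big[(z-1)Q_++(z^{-1}-1)Q_-\big].$$

The total rate operators $Q_\pm$ commute with $N$ and satisfy $Q_+\le g_0$ and $Q_-\ge N/2$.

Replacing $Q_\pm$ by these bounds lowers the right side for $z<1$ and raises it for $z>1$. Integrating along $z(t)=1+(z-1)e^{-t/2}$, for $z\to0$ and for $z=2$, gives

$$e^{t\mathcal L_I^*}(|0\rangle\langle0|)\ge e^{-2g_0}(1-e^{-t/2})^N,\qquad e^{t\mathcal L_I^*}(2^N)\le e^{2g_0}(1+e^{-t/2})^N.$$

Let $\mathcal T$ be the evolution for a time $2\ln(2|I|)$. Every output of $\mathcal T$ then has vacuum probability at least $\pi_0=e^{-2g_0}/2$, and satisfies $\langle2^N\rangle\le2e^{2g_0}$.

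The channel $\mathcal T$ preserves the charge $k$ of an operator, defined by $[N,Z]=kZ$. It contracts each charge sector.

- A state of charge zero is mapped to one that dominates $\pi_0|0\rangle\langle0|$. Traceless Hermitian operators of charge zero therefore contract by $1-\pi_0$ in trace norm.
- An operator of charge $k>0$ has a singular value decomposition into terms $|\phi\rangle\langle\psi|$ of charge $k$. The range of $\mathcal T(|\phi\rangle\langle\psi|)$ is orthogonal to the vacuum. In a Stinespring dilation, its trace norm is thus bounded by the norm of the non-vacuum part of the image of $\phi$, which is at most $\sqrt{1-\pi_0}$. Negative charges follow by taking adjoints.

Let $\sigma$ be a stationary state of charge zero. For all occupation basis vectors $x,y$, we obtain

$$\|\mathcal T^m(|x\rangle\langle y|)-\delta_{xy}\sigma\|_1\le4(1-\pi_0)^{m/2}.$$

Now let $\rho$ be a state of the whole chain, with the modes of $I$ ordered first. After one application of $\mathcal T$, projecting onto $N\le2\log_2n$ changes the state by $O(1/n)$ in trace norm. This subspace has dimension at most $e^{C\ln^2n}$. Expand in its matrix units, whose coefficients are operators on $I^c$ of trace norm at most one. Taking $m=C'\ln^2n$ gives

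$$\|(e^{t\mathcal L_I}\otimes{\rm id})\rho-\sigma\otimes\rho_{I^c}\|_1\le C/n\qquad\text{for }t\ge C\ln^3n. \tag{S23}$$

### 5.4. From local to global relaxation

Let $\omega_a$ belong to site $j$. We compare the evolutions of $\rho$ and $\omega_a\rho\,\omega_a$ up to a time $t_1=C\ln^3n$. By (S18) and (S22), replacing $\Gamma$ by $\tilde\Gamma$ costs at most $Ct_1n^{-1/2}$ in trace norm.

Next we cut the Hamiltonian. At an end $k_1$ of $I$ inside the chain, put $N_\theta=\sum_ke^{-\theta|k-k_1|}c_k^\dagger c_k$. By number conservation, $[H_l,N_\theta]$ has norm at most $C\theta e^{-\theta|l-k_1|}$ and annihilates the local vacuum. Hence $i[H,N_\theta]\le C\theta N_\theta\le N_\theta/2$ for a small constant $\theta$. Since $\tilde\Gamma$ vanishes on $S$,

$$\frac{d}{dt}\langle N_\theta\rangle\le-\frac12\langle N_\theta\rangle+Ce^{-\theta w/2}.$$

After the time $t_0=2\ln n$, the sites within distance $r$ of $k_1$ are therefore empty with probability $1-O(1/n)$. The local vacuum is an eigenstate of each $H_l$, so the terms crossing the ends of $I$ obey $\|[H_l,\rho(t)]\|_1\le Cn^{-1/2}$. By Duhamel's formula, removing them from $t_0$ onward costs at most $Ct_1n^{-1/2}$.

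At time $t_0$ the two states agree on $I^c$ up to $O(1/n)$, by (S20). After the cut, the generators on $I$ and $I^c$ commute, and (S23) erases the remaining difference. For the original dynamics we conclude that

$$\|[\omega_a,O(t_1)]\|\le Ct_1n^{-1/2}\|O\|. \tag{S24}$$

Finally, let $\hat O$ be $O$ averaged over conjugation by each Majorana within distance $C''t_1$ of $j$. Then $\|O-\hat O\|\le Ct_1f(O)$ and $f(\hat O)\le f(O)$. Apply (S24) to $O-\hat O$ and (S20) to $\hat O$. For large $C''$ and $L$,

$$f(O(t_1))\le\big(Ct_1^2n^{-1/2}+e^{-t_1}\big)f(O)\le\tfrac12f(O).$$

Averaging over all Majoranas shows that $O$ lies within $Lf(O)$ of a scalar. Iterating $C\ln L$ times proves (S19).

## 6. Upper bound with interactions

The event excluded in SM5 contributes $O(L^{1-k_0})$ to $\overline{\mathcal I}$. By Fannes' inequality, so does any trace norm error of order $L^{-k_0}$. We may therefore replace the steady state by the vacuum evolved for a time $t_*$.

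Enlarge $A,B$ by a quarter of their separation to obtain $\mathsf A,\mathsf B$. Delete every Hamiltonian term not contained in one of these sets. By (S20) and Duhamel's formula, the state on $A\cup B$ changes by $O(e^{-cL})$. By (S18), the evolution on $\mathsf A\cup\mathsf B$ is now closed, and involves only the restriction of $\Gamma$ to that set.

### 6.1. Choice of jump operators

A row $y$ of $Y$ gives the gain jump $\sum_ky_kc_k^\dagger$. We group these rows using $P_\pm$ and put $V_\pm=(Y^\dagger P_\pm Y)_{\mathsf{AB}}$. Since $0\le Y^\dagger P_\pm Y\le1/2$, we have $\|V_\pm\|\le1/4$.

For the loss, a row $y$ gives the jump $\sum_ky_k^*c_k$. We use the rows of

$$\tilde Y_-=\big(\tfrac12\mathbb I,\;-2V_-\big),\qquad \tilde Y_+=\big(-2V_+^\dagger,\;\tfrac12\mathbb I\big).$$

The remainder $1-\Gamma-\sum_\pm\tilde Y_\pm^\dagger\tilde Y_\pm$ is block diagonal and at least $\frac12-\frac14-\frac14=0$. It describes loss acting separately on the two sides.

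Write each of the other $O(L)$ jumps as $a+b$. Here $b$ is the part on $\mathsf B$ in the minus group, and the part on $\mathsf A$ in the plus group. These parts are weak:

$$\sum\|b\|^2\le3\big(\|P_-YP_{\mathsf B}\|_2^2+\|P_+YP_{\mathsf A}\|_2^2\big), \tag{S25}$$

where $P_{\mathsf A},P_{\mathsf B}$ project onto the two sets. On the event $\Lambda\ge\ln L$, the right side has mean $O(L^{2-2p}/\ln L)$.

### 6.2. Cascaded simulation

For each jump, take an empty ancilla mode $\psi$ and put $K_b=\psi^\dagger b-b^\dagger\psi$. The side supporting $b$ applies $e^{\sqrt\delta K_b}$ and sends the ancilla across. The other side applies $e^{\sqrt\delta K_a}$ and discards it. Expanding to second order gives

$$\rho\mapsto\rho+\delta\,\mathcal D[a+b]\rho+\frac\delta2[b^\dagger a-a^\dagger b,\rho]+O(\delta^{3/2}),$$

where $\mathcal D[Q]$ is the dissipator of the jump $Q$.

Our choice of loss cancels the commutators. In the minus group,

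$$\sum a^\dagger b=-\sum_{j\in\mathsf A,\,k\in\mathsf B}\big[(V_-)_{jk}\,c_k^\dagger c_j+(V_-)_{jk}^*\,c_j^\dagger c_k\big].$$

The first term comes from the gain and the second from the loss. The sum is Hermitian, so $\sum(b^\dagger a-a^\dagger b)=0$. The plus group works in the same way.

One time step consists of all these exchanges, followed by the Hamiltonian and remaining loss on each side for a time $\delta$. After $t_*/\delta$ steps the error is at most $Ct_*L^2\sqrt\delta$. This is $O(L^{-k_0})$ for $\delta\asymp L^{-2k_0-6}$.

Local operations do not increase the mutual information. By subadditivity and the Araki–Lieb inequality, sending one mode increases it by at most twice that mode's entropy. The ancilla is sent with occupation at most $\delta\|b\|^2$. The binary entropy of $x$ is at most $x\ln(e/x)\le2x\ln(1/\delta)+\delta^2$. Starting from the vacuum, the simulated state therefore satisfies

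$$\mathcal I\le Ct_*\Big(\ln L\sum\|b\|^2+L\delta\Big).$$

Equations (S19) and (S25) now give

$$\overline{\mathcal I}\le C\,L^{2-2p}\ln L\,(\ln\ln L)^3.$$

This implies the upper bound in Eq. (9) and completes the proof of Eq. (10).
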